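\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\title{A universal Polish $G$-space made of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} We give a short proof of Hjorth's theorem that every Polish group $G$ has a Polish $G$-space containing an equivariant homeomorphic copy of each separable metrizable $G$-space.
\end{quote}

{\bf \S0. Preface}

Two theorems precede the one proved here, from \cite{devries} and \cite{bk} respectively.

0.1. Theorem (de Vries). For a locally compact Polish group $G$, a single Polish $G$-space receives a continuous equivariant injection from every Polish $G$-space.

0.2. Theorem (Becker, Kechris). The same holds for every Polish group, if the injections are only required to be Borel.

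In \cite{hjorth} Hjorth obtained the continuity of 0.1 in the generality of 0.2. In its full form his result reads:

0.3. Theorem (Hjorth). Let $G$ be a separable metrizable group, for instance a Polish group. There is a Polish $G$-space $X$ such that every separable metrizable $G$-space is equivariantly homeomorphic to an invariant subspace of $X$.

The difficulty lies in making $X$ metrizable. Chen \cite[3.4.1]{chen} shows that for Polish $G$ the sequences of closed subsets of $G$, in the lower Vietoris topology, form a universal second countable $T_0$ $G$-space, but that space is not Hausdorff. Compact spaces will not serve either, by an example of Megrelishvili \cite{meg}. Hjorth's proof, the only earlier one I know of, obtains regularity by a recursion. Each open set is coded by a Lipschitz function on $G$. It then needs further open sets to witness regularity, these need witnesses in turn, and the resulting tree of functions is governed by a list of inequalities.

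The proof below has no recursion. We send a point $y$ to the graph of its orbit map $g\mapsto g\cdot y$, and we record next to each value a sequence of radii of continuity for the action at that value. The radii can be chosen $1$-Lipschitz on the space being acted upon, so they serve as radii of continuity for themselves and need no further witnesses. The universal space is then defined by one open relation between pairs of points. No invariant metric or countable dense subgroup is used.

Several ingredients are borrowed. Representing points by their orbit maps is the method of \cite{devries}. Hyperspaces of closed sets are used as universal spaces in \cite{bk}, and with the topology used here in \cite{chen}. The plan of building witnesses for regularity into the points and then applying Urysohn's theorem is Hjorth's. Proving completeness by means of open images is standard in the theory of quasi-Polish spaces; see \cite{debrecht}, \cite{chen}. What is added here is the use of Lipschitz radii, and the space of graphs to which it leads.

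\bigskip
{\bf \S1. Definitions}

1.1. Definition. For a topological group $G$, a {\it $G$-space} is a topological space with a jointly continuous action of $G$. A {\it $G$-embedding} is an equivariant map which is a homeomorphism onto its image.

We quote only the following textbook facts.

1.2. Theorem (classical).

(i) A second countable regular $T_0$ space is metrizable, and a separable metrizable space embeds in the Hilbert cube. (See \cite[1.1, 4.14]{kechris}.)

(ii) Countable products of Polish spaces are Polish, and a subspace of a Polish space is Polish if and only if it is $G_\delta$. (See \cite[3.3, 3.11]{kechris}.)

(iii) A separable metrizable group is a dense subgroup of a Polish group, namely its two-sided completion. (See \cite[\S2.1]{gao}.)

Part (iii) is not needed when the group in 0.3 is Polish. The next result is also classical \cite[8.19]{kechris}. We include a proof, since it takes the place of the completion argument in \cite{hjorth}, which it resembles.

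1.3. Theorem (Sierpi\'nski). If $P$ is Polish, $X$ is separable metrizable, and $\varphi:P\to X$ is continuous, open and onto, then $X$ is Polish.

Proof. Fix a complete metric and a countable basis $\B$ for $P$, and a metric completion $\hat X$ of $X$. For $B\in\B$ choose an open $B^*\subset\hat X$ with $B^*\cap X=\varphi(B)$. As $X$ is dense, $B^*\subset\overline{\varphi(B)}$. Let $X_0$ consist of those $x\in\bigcup_{B\in\B}B^*$ such that for all $B\in\B$ and $n\geq1$
\[x\in B^*\ \Rightarrow\ \exists C\in\B\ \bigl(\overline C\subset B,\ \ {\rm diam}\,C<1/n,\ \ x\in C^*\bigr).\]
Each implication defines the union of a closed set and an open set, so $X_0$ is $G_\delta$. Clearly $X\subset X_0$. Conversely, given $x\in X_0$ we can choose $B_n\in\B$ with $x\in B_n^*$, $\overline{B_{n+1}}\subset B_n$ and ${\rm diam}\,B_n\to0$. These sets are nonempty and shrink to a point $z\in P$. Since $x\in\overline{\varphi(B_n)}$ for every $n$, continuity gives $x=\varphi(z)$. So $X=X_0$, and 1.2(ii) applies. \done

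1.4. Notation. Let $Q$ be the Hilbert cube, with a compatible metric $\rho$. Let $M$ be the Polish space
\[Q\times(0,1]\times(0,1]\times\cdots.\]
We write its points as $p=(p_0,p_1,p_2,\ldots)$, where $p_0\in Q$ is thought of as a position and $p_1,p_2,\ldots$ as radii. A compatible metric on $M$, which need not be complete, is
\[\sigma(p,q)=\max\Bigl\{\rho(p_0,q_0),\ \sup_{n\geq1}\frac{|p_n-q_n|}{n}\Bigr\}.\]

\bigskip
{\bf \S2. The proof}

Fix a Polish group $G$, and write $|g|$ for the distance from $g$ to $1_G$ in any one compatible metric. Let $Z=G\times M$. This is a Polish $G$-space under
\[a\cdot(g,p)=(ga^{-1},p).\]

2.1. Definition. A point $(g,p)\in Z$ {\it clashes} with a point $(h,q)\in Z$ if for some $n\geq1$
\[|hg^{-1}|<p_n\quad\mbox{and}\quad\sigma(p,q)>1/n.\]
Let $X$ be the set of all closed $F\subset Z$ such that

(1) no point of $F$ clashes with a point of $F$;

(2) $F$ meets $V\times M$ for every nonempty open $V\subset G$.

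The topology of $X$ is the lower Vietoris topology, generated by the sets
\[[W]=\{F\in X:F\cap W\neq\emptyset\},\qquad W\subset Z\mbox{ open}.\]

So an element of $X$ is the graph of a densely defined function from $G$ to $M$, each value of which specifies a modulus of continuity for the function at that argument. Clashing is an open relation, and hence (1) passes from a set to its closure.

2.2. Lemma. $X$ is a $G$-space under $a\cdot F=\{a\cdot z:z\in F\}$.

Proof. Right translation does not change $hg^{-1}$, so it preserves (1), and it plainly preserves (2). Suppose $a\cdot F\in[W]$, say $a\cdot z\in W$ with $z\in F$. Take open $U\ni a$ and $W'\ni z$ with $U\cdot W'\subset W$. Then $F\in[W']$ and $U\cdot[W']\subset[W]$. \done

2.3. Lemma. $X$ is separable and metrizable.

Proof. The sets $[W]$, for $W$ in a countable basis of $Z$, form a countable subbasis. If $F\not\subset F'$ then $[Z\setminus F']$ contains $F$ and not $F'$, so $X$ is $T_0$. By 1.2(i) it remains to prove regularity, and for this it is enough to find, given $F\in[W]$, a closed neighbourhood of $F$ inside $[W]$.

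Fix $(g,p)\in F\cap W$. Choose $n\geq1$ and an open $V\ni g$ with
\[V\times\{q:\sigma(p,q)\leq2/n\}\subset W,\]
and shrink $V$ so that $|h'h^{-1}|<p_n/2$ for all $h,h'\in V$. Consider the open sets
\[B=\{q:\sigma(p,q)<1/n,\ q_n>p_n/2\},\qquad D=\{q:\sigma(p,q)>2/n\}.\]
Every $(h,q)\in V\times B$ clashes with every $(h',q')\in V\times D$, because $|h'h^{-1}|<q_n$ and $\sigma(q,q')>1/n$. By (1), no element of $X$ meets both $V\times B$ and $V\times D$. By (2), every element of $X$ meets $V\times M$, and so meets $W$ or $V\times D$. Therefore
\[F\in[V\times B]\subset X\setminus[V\times D]\subset[W].\]
Thus $X\setminus[V\times D]$ is the closed neighbourhood we need. \done

2.4. Lemma. $X$ is Polish.

Proof. Let $P$ be the set of sequences $\vec z\in Z^{\N}$ whose range satisfies (1) and (2). The first condition is closed. The second is $G_\delta$, since $V$ can be confined to a countable basis. So $P$ is Polish. Define $\varphi:P\to X$ by
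\[\varphi(\vec z)=\overline{\{z_i:i\in\N\}}.\]
This map is continuous, as $\varphi(\vec z)\in[W]$ exactly when some $z_i\in W$. Moreover, for open $W_0,\ldots,W_k\subset Z$,
\[\varphi\bigl(\{\vec z\in P:z_0\in W_0,\ldots,z_k\in W_k\}\bigr)=[W_0]\cap\cdots\cap[W_k].\]
Indeed, any $F$ in the right side is the image of a sequence that begins with points $z_i\in F\cap W_i$, $i\leq k$, and continues with a dense sequence in $F$; the other inclusion is clear. Hence $\varphi$ is open and, taking $k=0$ and $W_0=Z$, onto. Now apply 2.3 and 1.3. \done

It remains to prove universality. We allow a dense subgroup to act, so that non-Polish groups are covered at the same time.

2.5. Lemma. Let $H$ be a dense subgroup of $G$ and $Y$ a separable metrizable $H$-space. Then there is an $H$-embedding $\pi:Y\to X$.

Proof. Regard $Y$ as a topological subspace of $Q$. For $n\geq1$ and $y\in Y$ put
\[r_n(y)=\inf\Bigl(\{1\}\cup\bigl\{\,|h|+\rho(w,y):\ h\in H,\ w\in Y,\ \rho(h\cdot w,w)>1/n\,\bigr\}\Bigr).\]
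Then

(a) $0<r_n(y)\leq1$;

(b) $|r_n(y)-r_n(y')|\leq\rho(y,y')$;

(c) if $h\in H$ and $|h|<r_n(y)$, then $\rho(h\cdot y,y)\leq1/n$.

For (a), if $r_n(y)=0$ there are $h_i\to1_G$ and $w_i\to y$ with $\rho(h_i\cdot w_i,w_i)>1/n$, contrary to the continuity of the action at $(1_G,y)$. We have (b) because $r_n$ is an infimum of $1$-Lipschitz functions, and (c) by taking $w=y$.

By (a) and (b), the map
\[e(y)=(y,r_1(y),r_2(y),\ldots)\]
is an isometry from $(Y,\rho)$ into $(M,\sigma)$. Define
\[\Gamma(y)=\{(h,e(h\cdot y)):h\in H\},\qquad\pi(y)=\overline{\Gamma(y)}\subset Z.\]
Note that an open set meets $\pi(y)$ if and only if it meets $\Gamma(y)$.

Claim I. $\pi(y)\in X$.

Proof of claim. Density of $H$ gives (2). It suffices to check (1) for $\Gamma(y)$. If $g,h\in H$ and $|hg^{-1}|<r_n(g\cdot y)$, then (c), applied to $hg^{-1}$ and the point $g\cdot y$, gives
\[\sigma(e(g\cdot y),e(h\cdot y))=\rho(g\cdot y,h\cdot y)\leq1/n.\]
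So there is no clash. \hfill($\Box$ Claim I)

Claim II. $\pi$ is $H$-equivariant and continuous.

Proof of claim. For $a\in H$, substituting $k=ha$ gives
\[\Gamma(a\cdot y)=\{(ka^{-1},e(k\cdot y)):k\in H\}=a\cdot\Gamma(y),\]
and we take closures. For open $W\subset Z$ the set
\[\pi^{-1}([W])=\bigcup_{h\in H}\{y:(h,e(h\cdot y))\in W\}\]
is open. \hfill($\Box$ Claim II)

Claim III. If $\pi(y_i)\to\pi(y)$ then $y_i\to y$.

Proof of claim. Suppose first that $\pi(y_i)\to F$ for some $F\in X$, and that $(g,p)\in F$. Each open neighbourhood of $(g,p)$ meets $\Gamma(y_i)$ for all large $i$. So the distance from $(g,p)$ to $\Gamma(y_i)$, in a compatible metric on $Z$, tends to $0$, and there are $h_i\in H$ with
\[h_i\to g,\qquad e(h_i\cdot y_i)\to p.\tag{$*$}\]
Now take $F=\pi(y)$ and $(g,p)=(1_G,e(y))$. We get $h_i\to1_G$ and $h_i\cdot y_i\to y$, whence $y_i=h_i^{-1}\cdot(h_i\cdot y_i)\to y$. \hfill($\Box$ Claim III)

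Applied to constant sequences, Claim III shows that $\pi$ is injective. It then shows that $\pi^{-1}$ is continuous on $\pi(Y)$. \done

2.6. Proof of 0.3. Given a separable metrizable group $H$, use 1.2(iii) to view it as a dense subgroup of a Polish group $G$; if $H$ is Polish, take $G=H$. By 2.2 and 2.4 the space $X$ of 2.1 is a Polish $G$-space, hence a Polish $H$-space. By 2.5 every separable metrizable $H$-space admits an $H$-embedding into it. \done

\bigskip
{\bf \S3. Closed copies}

The construction is explicit enough to be recognized in simple cases. If $G$ is countable and discrete, with $|g|=1$ for $g\neq1_G$, then $X$ consists of the graphs of all functions $G\to M$, and it is just the shift on $M^G$.

It also gives a little more than 0.3. Since the radii are required to stay positive, they can be used to keep limit points away from the complement of $Y$ in $Q$.

3.1. Proposition. If $G$ is a Polish group and $Y$ is a Polish $G$-space, then there is a $G$-embedding of $Y$ onto a closed subset of $X$.

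Proof. Follow 2.5 with $H=G$. By 1.2(ii) we can write $Q\setminus Y=\bigcup_{n\geq1}K_n$ with each $K_n$ closed. Replace $r_n(y)$ by $\min\{r_n(y),\rho(y,K_n)\}$, where $\rho(\cdot,\emptyset)=1$. Properties (a)--(c) persist, so the resulting $\pi$ is again a $G$-embedding.

Suppose $\pi(y_i)\to F\in X$. Pick $(g,p)\in F$ and $h_i$ as in $(*)$. Then $h_i\cdot y_i\to p_0$ in $Q$, and for every $n\geq1$
\[\rho(p_0,K_n)=\lim_i\rho(h_i\cdot y_i,K_n)\geq\lim_i r_n(h_i\cdot y_i)=p_n>0.\]
Thus $p_0\in Y$. It follows that $y_i=h_i^{-1}\cdot(h_i\cdot y_i)\to g^{-1}\cdot p_0$, and so $F=\pi(g^{-1}\cdot p_0)$. \done

\end{document}
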